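\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Semigroups of partial injections closed under conjugation by permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be an infinite set of any cardinality, and let $\I(\Omega)$ be the monoid of its partial injections. We classify the subsemigroups of $\I(\Omega)$ that are closed under conjugation by permutations. This extends the classifications of Mesyan and of Droste and G\"obel, which treat semigroups of everywhere defined injections.
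\end{abstract}

\section{Introduction}

Let $\Omega$ be an infinite set, and let $\Sym(\Omega)\subseteq\Inj(\Omega)\subseteq\I(\Omega)$ consist of the permutations of $\Omega$, the injections $\Omega\to\Omega$, and the bijections between subsets of $\Omega$, respectively. A subset of $\I(\Omega)$ is \emph{normal} if it is invariant under conjugation by $\Sym(\Omega)$. The normal subgroups of $\Sym(\Omega)$ were found by Schreier and Ulam~\cite{SU} and Baer~\cite{Baer}. Normal subsemigroups of $\Inj(\Omega)$ were studied by Levi~\cite{Levi}, and were classified by Mesyan~\cite{M2} for countable $\Omega$ and by Droste and G\"obel~\cite{DG} for uncountable $\Omega$. Here we drop the requirement that the maps be everywhere defined, and classify the normal subsemigroups of $\I(\Omega)$ for every infinite $\Omega$. (For finite sets see~\cite{LK}. Normal semigroups of partial injections of infinite sets were studied by Levi and Williams~\cite{LW1,LW2}. We have not been able to consult those two papers, and they may overlap with the preparatory Sections~\ref{general}--\ref{infinite}.)

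We divide a normal subsemigroup $M$ into layers, according to the \emph{gap} $|\Omega\setminus\dom f|$, the \emph{rank} $|\im f|$ and the \emph{defect} $|\Omega\setminus\im f|$ of its elements. Most layers turn out to be determined by a cardinal or by a normal subgroup of a symmetric group. The exceptions are the layers whose gap and defect are finite and unequal. As in~\cite{M2}, these can involve free choices of conjugacy classes, and we determine exactly how the choices are constrained. The pieces are assembled in Theorem~\ref{main}.

Our main tool, Theorem~\ref{product}, describes the product of the conjugacy classes of any two maps whose defects are finite and exceed their gaps. For everywhere defined maps of a countable set, Mesyan~\cite{M1} showed that the only constraint on such a product is that defects add. For partial maps there are further constraints, which involve the lengths of the finite paths in the graphs of the factors. We show that they amount to three explicit inequalities.

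We end by observing that injectivity cannot be dropped as well, if one wants a classification by numerical invariants (Proposition~\ref{wild}).

\section{Components, types and heights}

We write maps on the right, and abbreviate $\I(\Omega)$ to $\I$ and $\Sym(\Omega)$ to $S$. The set of $S$-conjugates of $f$ is $f^S$, and $f\sim g$ means $g\in f^S$. The identity map of $X$ is $1_X$. The sets of nonnegative and of positive integers are $\N$ and $\Z_+$, and $a^+=\max(a,0)$.

View $f\in\I$ as a graph on $\Omega$ with edges $x\to xf$. Each component is one of the following: a \emph{cycle} of length $n\in\Z_+\cup\{\infty\}$, where a cycle of length $\infty$ is a two-way infinite path; a \emph{forward ray} $x_0\to x_1\to\cdots$; a \emph{backward ray} $\cdots\to x_1\to x_0$; or a \emph{chain} $x_0\to\dots\to x_m$ of \emph{length} $m\in\N$. A chain of length $0$ is an \emph{isolated point}. Two maps are conjugate exactly when they have equally many components of each shape. Let $\C_n(f)$ be the number of cycles of length $n$, and $c(f)$ the number of isolated points.

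\begin{definition}
The gap, rank and defect of $f$ are denoted by $\gamma(f)$, $\rho(f)$ and $\delta(f)$, and the \emph{type} of $f$ is $t(f)=(\gamma(f),\rho(f),\delta(f))$. We call $f$ \emph{cofinite} if $\gamma(f)$ and $\delta(f)$ are finite. Its \emph{index} is then $e(f)=\delta(f)-\gamma(f)$. A \emph{positive} $($\emph{negative}$)$ map is a cofinite map of positive $($negative$)$ index.

A point $x\in\dom f$ is \emph{moved} if $xf\neq x$. The \emph{height} $s(f)$ is the number of moved points if that number is zero or infinite, and is $1$ otherwise.
\end{definition}

Thus $\gamma(f)$ counts the chains and backward rays, and $\delta(f)$ counts the chains and forward rays. Also $s(f)\leq\rho(f)$ and $s(fg)\leq\max(s(f),s(g))$. Inversion reverses products and exchanges gap with defect, and the words ``by symmetry'' will refer to it.

For an infinite cardinal $\kappa\leq|\Omega|^+$, let $S_\kappa$ be the group of permutations moving fewer than $\kappa$ points. Put $\Fin=S_{\aleph_0}$, and let $\Alt$ be its subgroup of even permutations. We need two known results.

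\begin{theorem}[Schreier and Ulam~\cite{SU}, Baer~\cite{Baer}]\label{baer}
The normal subgroups of $S$ are $\{1\}$, $\Alt$ and the groups $S_\kappa$.
\end{theorem}

\begin{theorem}[{Mesyan~\cite[Corollary~10]{M1}}]\label{mesyan}
If $\Omega$ is countable and $f,g,h\in\Inj(\Omega)\setminus S$, then $h\in f^Sg^S$ if and only if $\delta(h)=\delta(f)+\delta(g)$.
\end{theorem}

We next record how types and heights behave in products.

\begin{definition}\label{star}
For types $t=(\gamma,\rho,\delta)$ and $t'=(\gamma',\rho',\delta')$, let $t*t'$ be the set of all triples $(\gamma+u,\rho'',\delta'+v)$, where $k,u,v,\rho''$ are cardinals satisfying
$$\delta=k+v,\qquad \gamma'=k+u,\qquad \rho=\rho''+u,\qquad \rho'=\rho''+v.$$
\end{definition}

\begin{lemma}\label{perturb}
Suppose that $Y\subseteq\dom g$ contains $\lambda\geq\aleph_0$ points moved by $g$. Then some $g'\sim g$ has the same domain and image as $g$ and differs from $g$ at $\lambda$ points of $Y$.
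\end{lemma}

\begin{proof}
The graph of $g$, without its fixed points, is $3$-colourable. So there is $W\subseteq Y$ with $|W|=\lambda$ and $Wg\cap W=\emptyset$, and we may take $W$ inside $\im g$ or disjoint from it. Let $\pi\in S$ move exactly the points of $W$, and put $g'=\pi^{-1}g\pi$. Then $wg'=w\pi^{-1}g\neq wg$ for all $w\in W$.
\end{proof}

\begin{lemma}\label{types}
The types of the elements of $f^Sg^S$ are the members of $t(f)*t(g)$. Each such type of infinite rank $\rho''$ is attained by an element of height $\min(\rho'',\max(s(f),s(g)))$.
\end{lemma}

\begin{proof}
The equations of Definition~\ref{star} hold for $fg$ with
\begin{equation}\label{kuv}
k=|\Omega\setminus(\im f\cup\dom g)|,\quad u=|\im f\setminus\dom g|,\quad v=|\dom g\setminus\im f|.
\end{equation}
Conversely, given a solution, split $\dom g$ into sets $Y,V$ of sizes $\rho'',v$, split its complement into sets $U,K$ of sizes $u,k$, and conjugate $f$ so that $\im f=Y\cup U$.

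For the last claim, we may assume by symmetry that $s(g)\geq s(f)$, and also that $\lambda=\min(\rho'',s(g))>0$. Exchanging points between $Y$ and $V$ if necessary, choose $Y$ to contain at least $\lambda$ moved points of $g$. Then some $g'\sim g$ with the same domain differs from $g$ at $\lambda$ or more points of $Y$. For infinite $\lambda$ this is Lemma~\ref{perturb}. For $\lambda=1$, conjugate by a transposition $(w\ y)$, where $w\in Y$ is moved and $y\in Y\setminus\{w,wg\}$. One of $fg$ and $fg'$ has height $\lambda$.
\end{proof}

\section{General considerations}\label{general}

Until the end of Section~\ref{infinite}, $M$ is a normal subsemigroup of $\I$. A \emph{layer} of a subset of $\I$ consists of its elements of a given type. Call $f$ \emph{balanced} if $\dom f\setminus\im f$ and $\im f\setminus\dom f$ have the same cardinality, which we then denote by $\nu(f)$. A map without rays is balanced, and a balanced map has equal gap and defect. For $t=(\mu,\rho,\mu)$, a \emph{$t$-set} is a set $X\subseteq\Omega$ with $|X|=\rho$ and $|\Omega\setminus X|=\mu$. Put $M(X)=M\cap\Sym(X)$.

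\begin{lemma}\label{groups}
Let $f\in M$ be balanced, of type $t=(\mu,\rho,\mu)$, and let $X$ be a $t$-set.
\begin{enumerate}
\item[{\rm (i)}] $M(X)$ is a normal subgroup of $\Sym(X)$, and in particular $1_X\in M$. If $s(f)$ is infinite, then $M(X)$ contains all permutations of $X$ of height at most $s(f)$.
\item[{\rm (ii)}] Suppose that $0<\nu(f)<\aleph_0$. Then $M$ contains a bijection $X\to Y$ whenever $|X\setminus Y|=|Y\setminus X|<\aleph_0$. If also $\mu,\rho\geq2$, then $M(X)$ contains all finitary permutations of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is transitive on $t$-sets, we may take $X=\dom f$. Some permutation interchanges $X$ and $\im f$, so $f$ has a conjugate $g:\im f\to X$.

(i) The semigroup $M(X)$ contains $fg$ and is normalized by $\Sym(X)$. It is a group, because each permutation is conjugate to its inverse. If $s(f)$ is infinite, Lemma~\ref{perturb} gives elements $fg,fg'\in M(X)$ differing at $s(f)$ points, and Theorem~\ref{baer} applies.

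(ii) As $\nu(f)$ is finite and nonzero, there are $x\in X$ and $x'\notin X$ that are both inside or both outside $\im f$. With $\tau=(x\ x')$, the map $f\tau g\tau\in M$ is a bijection $X\to X\tau$. Now $S$ is transitive on the ordered pairs of $t$-sets that differ by one exchange of points, so the first claim follows by composition.

If $\mu,\rho\geq2$, choose bijections $h:X\to Y$ and $j:Y\to X$ in $M$ with $X\setminus Y=\{x,y\}$. Then $(x\ y)h=(x\ y)h(x\ y)\in M$. So $M(X)$ contains $hj$ and $(x\ y)hj$, and hence a transposition.
\end{proof}

\section{Maps of finite rank or of index zero}

All maps of these two kinds are balanced, with $\nu(f)$ finite.

\begin{definition}
A layer of finite rank $r$ is \emph{full} if it contains all maps of rank $r$. It is \emph{local} if it is the union of the copies, on all $r$-element subsets of $\Omega$, of one normal subgroup of the symmetric group of degree $r$.

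For $n\in\N$, let $M_n$ be the layer of $M$ of type $(n,|\Omega|,n)$. For a normal subgroup $N$ of $S$, put
\begin{align*}
R_n(N)&=\{1_X\pi:\pi\in N,\ |\Omega\setminus X|=n\},\\
L_n(N)&=\{1_X\pi:\pi\in N,\ |\Omega\setminus X|=n,\ \pi\text{ fixes }\Omega\setminus X\text{ pointwise}\}.
\end{align*}
\end{definition}

\begin{proposition}\label{layers}
\begin{enumerate}
\item[{\rm (i)}] A nonempty layer of $M$ of finite rank $r$ is full or local. It is full if $M$ contains a non-idempotent of rank greater than $r$.
\item[{\rm (ii)}] Each nonempty $M_n$ is $L_n(N_n)$ or $R_n(N_n)$, for a normal subgroup $N_n$ of $S$. If $m<n$ and $M_m,M_n$ are nonempty, then $R_n(N_m)\subseteq M_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{groups}, the layer is local if each of its elements permutes its own domain, and is full otherwise. Suppose that $f\in M$ moves $x$ and $\rho(f)>r\geq1$. Choose an $r$-element set $X\subseteq\dom f$ containing $x$ but not $xf$. Then $1_Xf$ lies in the layer and does not permute $X$.

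(ii) By Lemma~\ref{groups}(i) and Theorem~\ref{baer}, the elements of $M_n$ that permute their domains form a set $L_n(N_n)$. Suppose that $M_n$ has other elements. By Lemma~\ref{groups}(ii), for each $h\in R_n(N_n)$ some $j\in M$ has the same domain and image as $h$. If $M_n\subseteq R_n(N_n)$ and $N_n=S_\kappa$, or if $n=1$, $N_1=\Alt$ and $M_1\subseteq R_1(\Alt)$, then $hj^{-1}\in L_n(N_n)$. In either case $h\in M$, and so $M_n=R_n(N_n)$.

When $N_n=S_\kappa$, the required inclusion follows from Lemma~\ref{groups}(i). Otherwise $N_n\subseteq\Alt$, and Lemma~\ref{groups} shows that $n=1$ and that the unique permutation extending any element of $M_1$ is finitary. Two elements $X\to Y$ of $M_1$ have extensions of the same sign, as we see by composing them with an element $Y\to X$. By normality, this sign $\varepsilon$ is the same for all $X\neq Y$. Composing around three distinct sets gives $\varepsilon^3=1$, so $M_1\subseteq R_1(\Alt)$. If $N_1$ were trivial, the element $X\to Y$ would be unique. Its extension would then centralize $\Sym(X\cap Y)$, and so would be a transposition, which is odd. Thus $N_1=\Alt$.

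For the last claim we may assume that $N_m\neq\{1\}$. Since $M_n$ contains the idempotents of gap $n$, it contains all restrictions of gap $n$ of elements of $L_m(N_m)$. These include $L_n(N_m)$ and a map that does not permute its domain. Hence $N_m\subseteq N_n$ and $M_n=R_n(N_n)$.
\end{proof}

\section{Infinite gap or defect, and mixed products}\label{infinite}

\begin{proposition}\label{saturation}
Suppose that $f\in M$ has infinite rank and is not cofinite. Then $M$ contains every $h$ with $t(h)=t(f)$ and $s(h)\leq s(f)$.
\end{proposition}

\begin{proof}
Write $t=t(f)=(\gamma,\rho,\delta)$. By symmetry assume $\gamma\leq\delta$, so that $\delta$ is infinite.

\emph{Case 1: $\gamma=\delta$.} We first reduce to balanced $f$. If $f$ is not balanced, then $c(f)=\delta$. So we can give each ray its own isolated points $z_0,z_1,\dots$. Define $g\sim f$ by reversing each cycle and chain, and by replacing each ray, with points $x_0,x_1,\dots$, by a ray of the same direction on $x_1,z_0,x_3,z_1,\dots$, leaving $x_0,x_2,\dots$ isolated. On these points $fg$ consists of isolated points and infinitely many chains of length $1$. Thus $fg$ has type $t$ and no rays, and $1_X\in M$ for all $t$-sets $X$. Deleting every second edge from each ray of $f$ now gives a balanced element of $M$ with the type and height of $f$.

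So let $f$ be balanced. If $s(f)=1$ and $\nu(f)=0$, we may likewise delete a moved point from $\dom f$, to get $\nu(f)=1$. By Lemma~\ref{groups}, $M$ then contains all permutations of $t$-sets of height at most $s(f)$.

If $c(h)=\delta$, close each chain of $h$ of positive length into a cycle, and prolong each ray into a cycle using isolated points, leaving $\delta$ of those unused. This gives a permutation $h'$ of a $t$-set with $s(h')=s(h)$, and $h=1_{\dom h}h'\in M$.

If $c(h)<\delta$, then $A=\dom h\setminus\im h$ and $B=\im h\setminus\dom h$ have cardinality $\delta\leq s(h)$. Let $h_1$ have domain $\dom h$, fix the points outside $A$, and map $A$ into $B$ omitting $\delta$ points of $B$. Both $h_1$ and $h_1^{-1}h$ have type $t$, height at most $s(h)$, and $\delta$ isolated points. So they lie in $M$, and so does $h$.

\emph{Case 2: $\gamma=0$.} If $\delta=|\Omega|$, put $X=\Omega$. Otherwise let $X$ be a union of components of $f$, of cardinality $\delta$, that contains all rays and, if $s(f)=\delta$, all moved points. After conjugating $h$, we may assume that $X$ has the same properties for $h$. Off $X$ both maps are permutations. Either both are trivial there, or $f$ has infinite height there, at least that of $h$. By Theorem~\ref{baer}, off $X$ the map $h$ is a product of $n$ conjugates of $f$, for some $n\geq2$.

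Every element of $\Inj(X)$ of defect $\delta$ is a disjoint union of $\delta$ injections of countable sets, each of infinite defect. Applying Theorem~\ref{mesyan} to these pieces, we see that each such element is a product of conjugates of any two such elements. By induction, $h$ is a product of $n$ conjugates of $f$ on $X$ as well, so $h\in M$.

\emph{Case 3: $0<\gamma<\delta$.} Both $f$ and $h$ have $\delta$ forward rays. Conjugate $h$ so that $\dom h=\dom f$ and the forward rays of the two maps have the same set $D$ of first points. The union $Z$ of the chains and backward rays of $f$ has cardinality at most $\delta$. On $\Omega\setminus Z$, a set of cardinality $|\Omega|$, the map $f$ induces an everywhere defined injection $f_1$ of defect $\delta$ and height $s(f)$.

Choose $Z'\subseteq D$ with $|Z'|=|Z|$ and $|D\setminus Z'|=\delta$. Then $f^{-1}h$ extends to some $j\in\Inj(\Omega\setminus Z')$ of defect $\delta$ and height at most $s(f)$. By Case~2, $j=j_1\cdots j_n$, where each $j_i$ is an isomorphic copy of $f_1$. Extend $j_i$ to $g_i\sim f$ by placing a copy of $1_Zf$ on $Z'$. Then $h=fg_1\cdots g_n\in M$.
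\end{proof}

Call a pair $f,g$ \emph{mixed} if the two maps are not both cofinite, or if one is positive and the other negative.

\begin{proposition}\label{mixed}
Let $f,g\in M$ be a mixed pair, and put $s=\max(s(f),s(g))$. Then $M$ contains every $h$ of infinite rank with $t(h)\in t(f)*t(g)$ and $s(h)\leq s$.
\end{proposition}

\begin{proof}
If $h$ is not cofinite, apply Lemma~\ref{types} and Proposition~\ref{saturation}.

Next let $h$ be cofinite, while $f$ and $g$ are not both cofinite. In Definition~\ref{star}, the cardinals $\gamma(f),\delta(g),u,v$ are then finite, and $\delta(f)=\gamma(g)=k$ is infinite. By symmetry assume $s=s(f)$. Conjugate $g$ so that $\im h\subseteq\im g$, and extend $hg^{-1}$ to a map $f'$ by sending $u$ further points outside $\dom g$. Then $t(f')=t(f)$ and $s(f')\leq s(f)$. So $f'\in M$ by Proposition~\ref{saturation}, and $h=f'g\in M$.

Finally, let $\{f,g\}=\{p,q\}$, with $p$ positive and $q$ negative. Put $m=\max(\gamma(p),\delta(q))$, and let $N$ be the group of permutations of height at most $s$. We claim that $R_m(N)\subseteq M$, and in proving this we may assume by symmetry that $m=\delta(q)$. Put $E=e(p)|e(q)|$. Repeated use of Lemma~\ref{types} gives $p_1\in M$ of gap $\gamma(p)$, index $E$ and height $s(p)$, and $q_1\in M$ of defect $\delta(q)$, index $-E$ and height $s(q)$. One more use, with $v=0$, shows that $M_m$ contains an element of height $s$. This proves the claim if $m=0$.

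If $m>0$, conjugate so that $\dom q_1\subseteq\im p_1$, and pick $x\notin\im q_1$. A backward ray of $q_1$ supplies $y\in\im q_1$ such that $\tau=(x\ y)$ preserves $\dom q_1$. The elements $p_1q_1$ and $p_1\tau q_1\tau$ of $M_m$ have the same domain and different images. The claim follows from Proposition~\ref{layers}. Multiplying by idempotents of gap $m$, we also get $R_n(N)\subseteq M$ for all $n\geq m$.

Since $\gamma(h)\geq\gamma(f)$ and $\delta(h)\geq\delta(g)$, one of $\gamma(h),\delta(h)$ is at least $m$. By symmetry let it be $\delta(h)$. Choose $h_0\in f^Sg^S$ with the type and domain of $h$. Then $h_0^{-1}h\in R_{\delta(h)}(N)$. If $m>0$, this gives $h=h_0(h_0^{-1}h)\in M$. If $m=0$, it gives $h\in h_0N\subseteq M$.
\end{proof}

\section{Multiplying positive maps by permutations}

The relations in this section extend the relations $\approx_{\mathrm{fin}}$ and $\approx_{\mathrm{even}}$ of~\cite{M2}, from which we also take the method of cutting and joining components by transpositions. For positive $f$ and $h$, put
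$$d(f,h)=\sum_{n\in\Z_+\cup\{\infty\}}|\C_n(f)-\C_n(h)|.$$
Here the distance between equal cardinals is $0$, and that between unequal cardinals, not both finite, is their maximum. Let $b(f)$ be $\C_\infty(f)$ plus the number of backward rays. Call $f$ \emph{rigid} if it consists of one forward ray, isolated points, and finitely many cycles of each finite length.

\begin{definition}\label{relations}
Let $N$ be a normal subgroup of $S$, and let $f,h$ be positive. Write $f\approx_Nh$ if $t(f)=t(h)$ and the appropriate condition below holds.
\begin{enumerate}
\item[{\rm (i)}] For $N=\{1\}$: $f\sim h$.
\item[{\rm (ii)}] For $N=S_\kappa$ with $\kappa>\aleph_0$: $d(f,h)<\kappa$.
\item[{\rm (iii)}] For $N=\Fin$: $d(f,h)$ is finite and $b(f)=b(h)$.
\item[{\rm (iv)}] For $N=\Alt$: $f\approx_\Fin h$, and $d(f,h)$ is even if $f$ is rigid of defect $1$.
\end{enumerate}
Write $f\simeq_Nh$ if $f\approx_Nh$, $c(f)=c(h)$, and $d(f,h)$ is even if $N=\Alt$ and $f$ is rigid.
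\end{definition}

\begin{proposition}\label{equivalence}
We have $f\approx_Nh$ if and only if $h\sim f\pi$ for some $\pi\in N$. We have $f\simeq_Nh$ if and only if $h\sim f\pi$ for some $\pi\in N$ that moves only points of $\im f$.
\end{proposition}

\begin{proof}
The two conditions involving $\pi$ define equivalence relations. Both preserve types, and the second preserves $c$. The maps $f$ and $f\pi$ share all components that contain no point moved by $\pi$. This gives the required bounds on $d(f,f\pi)$. The case $N=\{1\}$ is trivial.

Let $N=S_\kappa$ with $\kappa>\aleph_0$, and suppose that $f\approx_Nh$. Choose an infinite $\lambda$ with $d(f,h)\leq\lambda<\kappa$. For each of the two maps, take the union of all chains and rays, all cycles of the lengths that occur at most $\lambda$ times, and $\lambda$ cycles of every other length. These two sets have cardinality $\lambda$, and the maps are isomorphic outside them. So after conjugation $f$ and $h$ agree outside a common union $X$ of components, with $|X|=\lambda$. Conjugating within $X$, we get $\dom f=\dom h$, and also $\im f=\im h$ if $c(f)=c(h)$. Now $f^{-1}h$ extends to the required $\pi$.

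Let $N=\Fin$. The cardinal $b(f)$ counts the paths $\cdots\to x_1\to x_0$ in the graph of $f$, up to having a common tail, so a finitary $\pi$ does not change it. For the converse, note that multiplication by $(x\ y)$, with $x,y\in\im f$, exchanges the heads of the edges entering $x$ and $y$. In this way we can
\begin{enumerate}
\item[(a)] cut a cycle of any finite length out of a forward ray;
\item[(b)] cut a fixed point out of a chain of length at least $2$;
\item[(c)] turn a forward ray and a backward ray into a chain of positive length and an infinite cycle.
\end{enumerate}
If $f\simeq_\Fin h$, apply (c) and (b) to both maps until they have no backward rays and no chains of length greater than $1$. They then differ in shape only by finitely many finite cycles, which (a) corrects. If only $f\approx_\Fin h$, first make $c(f)=c(h)=0$ by transposing the isolated points, one at a time, with non-initial points of a forward ray.

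Let $N=\Alt$. If $f$ is rigid, a transposition of non-isolated points either cuts a finite cycle out of a component or merges a finite cycle into another component, and the result is again rigid. So $d(f,f\pi)$ has the parity of $\pi$ whenever $\pi\in\Fin$ fixes the isolated points. If $f$ is not rigid, then $f\tau\sim f$ for some transposition $\tau$ of points of $\im f$, so the parity of $\pi$ can be changed at will. Indeed, if $\dom f\setminus\im f$ has two points $x,y$, take $\tau=(xf\ \,yf)$, so that $f\tau=(x\ y)f(x\ y)$. If $f$ has an infinite cycle, transpose one of its points with a non-initial point of a forward ray. In the remaining case $\C_n(f)$ is infinite for some finite $n$, and we use (a).

This proves the claim for $\simeq_\Alt$. It also proves it for $\approx_\Alt$ when $\delta(f)=1$, since then $c(f)=0$. If $\delta(f)\geq2$, a transposition of two points outside $\im f$ leaves $f$ unchanged, and parity is again irrelevant.
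\end{proof}

\section{Products of positive maps}

\begin{definition}
For positive $f$ and $v\in\N$, let $w_f(v)$ be the largest number of distinct chains of $f$, isolated points included, whose lengths add up to at most $v$. For an infinite cardinal $\lambda$, put $A_\lambda(f)=\{n:\C_n(f)>\lambda\}$.

A triple $(A,B,C)$ of nonempty subsets of $\Z_+\cup\{\infty\}$ is \emph{compatible} if there are permutations $x,y$ of a countable set such that $A,B,C$ are the sets of cycle lengths of $x,y,xy$, respectively.
\end{definition}

Compatibility describes the multiplication of conjugacy classes in the quotient of $\Sym(\omega_1)$ by the permutations of countable support, which was determined by Moran~\cite{Moran}. In our terms his result is as follows. The order of the three sets is irrelevant, and $(\{1\},B,C)$ is compatible exactly when $B=C$. A triple in which no set is $\{1\}$ is compatible unless it is, in some order,
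$$(\{2\},\{3\},\{1,3\}),\quad(\{1,2\},\{3\},\{1,3\}),\quad(\{2\},\{3\},\{1,2,3\}),$$
or $(\{2\},\{1,2\},U)$ with $U$ a set of odd integers. This list makes condition (P5) below explicit, but our proofs use only the definition. The idea of using Moran's result for uncountable $\Omega$ comes from~\cite{DG}.

\begin{theorem}\label{product}
Let $f,g$ be positive and $h\in\I$. Then $h\in f^Sg^S$ if and only if there are $k,u,v\in\N$ such that the following hold:
\begin{enumerate}
\item[{\rm (P1)}] $\delta(f)=k+v$, \ $\gamma(g)=k+u$, \ $\gamma(h)=\gamma(f)+u$, \ $\delta(h)=\delta(g)+v$;
\item[{\rm (P2)}] $c(f)+c(g)\leq c(h)+k+u+v$;
\item[{\rm (P3)}] $c(f)+c(h)\leq\gamma(h)+v+w_g(v)$;
\item[{\rm (P4)}] $c(g)+c(h)\leq\delta(h)+u+w_f(u)$;
\item[{\rm (P5)}] $(A_\lambda(f),A_\lambda(g),A_\lambda(h))$ is compatible for every infinite $\lambda<|\Omega|$.
\end{enumerate}
\end{theorem}

Condition (P1) determines $k,u,v$ and gives $e(h)=e(f)+e(g)$. As an example, let $f$ consist of a forward ray and two isolated points, $g$ of a forward ray and two chains of length $m$, and $h$ of two forward rays and two isolated points. Then $h\in f^Sg^S$ exactly when $m\leq1$.

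The proof needs two lemmas, which concern the following device. A \emph{table} on a set $X$ is a set of rows in $(X\cup\{*\})^3$, with columns numbered $0,1,2$, in which each point of $X$ occurs at most once in each column. We forbid the row $(*,*,*)$ and the rows $(x,*,z)$ with $x,z\in X$. A table defines three partial injections of $X$: the map $p$ from column $0$ to column $1$, the map $q$ from column $1$ to column $2$, and the map $r$ from column $0$ to column $2$. If every point occurs in every column, then $r=pq$.

The last point of a chain of one of these maps is \emph{sealed} if it occurs in the input column of that map. The first point is \emph{sealed} if it occurs in the output column. A finite table is a \emph{germ} for $(f,g,h)$ if the following hold for $p$ and $f$, and likewise for $q$ and $g$ and for $r$ and $h$:
\begin{itemize}
\item $p$ has no cycles;
\item the chains of $p$ sealed at both ends match the chains of $f$ in number and lengths;
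\item the chains of $p$ sealed only at the first (last) point are as many as the forward (backward) rays of $f$.
\end{itemize}

\begin{lemma}\label{completion}
Let $\Omega$ be countable, and let $f,g,h$ be positive. If $(f,g,h)$ has a germ, then $h\in f^Sg^S$.
\end{lemma}

\begin{proof}
To any one of $p,q,r$ we can add an edge from an unsealed last point to an unsealed first point, by adding a row whose remaining entry is a new point. For each of the other two maps, this only prolongs one chain, at an unsealed end, by the new point. For instance, adding $x\to y$ to $p$ by the row $(x,y,z)$ adds $y\to z$ to $q$ and $x\to z$ to $r$. So work on one map never joins or closes chains of the others.

Assign the chains sealed at just one end to the corresponding rays, and enumerate the cycles of each of $f,g,h$. At stage $i$, do the following for $p$ and $f$, and then for the other two pairs. If the $i$th cycle of $f$ exists and is finite, create a cycle of $p$ of that length on new points. If it is infinite, assign to it a new one-point chain. Next, append all unassigned chains without sealed ends that are present at that moment to a chain assigned to a forward ray. Finally, prolong every assigned chain at each unsealed end.

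In the union of these tables every point occurs in every column, and $p,q,r$ are isomorphic to $f,g,h$.
\end{proof}

\begin{lemma}\label{germ}
Suppose that $f,g$ are positive and {\rm (P1)} holds. Put $\ell=(c(f)-v)^+$ and $j=(c(g)-u)^+$. Then $(f,g,h)$ has a germ, provided that
\begin{equation}\label{easy}
\ell+j\leq k\qquad\text{and}\qquad \ell+(j-e(h))^+\leq\gamma(h)-c(h).
\end{equation}
\end{lemma}

\begin{proof}
In each of the three maps, temporarily replace each backward ray, together with a forward ray, by a chain of length $3$. This preserves $\gamma$, $\delta$ and $c$. Regard the chains and rays of $f,g,h$ as letters $F,G,H$, respectively. The subscripts $0,+,\infty$ will indicate an isolated point, a chain of positive length, and a ray.

\emph{Step 1: arranging the letters in words.} There are $k+v$ letters $F$, and $g$ has $k+u$ chains. Form $k$ two-letter \emph{blocks} $GF$, with $G$ a chain, and let every other $F$ or $G$ be a block by itself. Leave as many isolated points single as possible, so that there are $\ell$ blocks $GF_0$ and $j$ blocks $G_0F$. As $\ell+j\leq k$, we can avoid blocks $G_0F_0$. We can also give rays to $\min(j,e(f))$ of the blocks $G_0F$.

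Call the $e(h)$ blocks that contain a ray \emph{terminal}. The other blocks number $\gamma(f)+u=\gamma(h)$. Hence we can use every letter exactly once in $e(h)$ words of the form
$$H_\infty\,B_1\,H\,B_2\,H\cdots B_{n-1}\,H\,B_n\qquad(n\geq1),$$
where the $B_i$ are blocks, only $B_n$ is terminal, and the unmarked letters $H$ are chains. Distribute the nonterminal blocks as follows.
\begin{itemize}
\item One word ending in $F_\infty$ receives all blocks $G_+F_0$, followed by all single chains $G$.
\item Each of the $e(g)$ words ending in $G_\infty$ begins with one block $G_0F_+$, as long as the supply lasts. One of these words then receives all blocks $G_+F_+$, followed by the $(j-e(h))^+$ leftover blocks $G_0F_+$, followed by all single chains $F$.
\end{itemize}
By (\ref{easy}), we can put a letter $H_+$ after each $G_+F_0$ and before each leftover $G_0F_+$. Place the other chains of $h$ arbitrarily.

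Adjacent letters form either a \emph{joint} $FH$, $HG$ or $GF$, or one of the pairs $GH$, $HF$. An \emph{ear} is an isolated letter with a joint on each side. In our arrangement no two ears are adjacent. Moreover, each ear that is not adjacent to a ray is the middle of a subword
\begin{equation}\label{ears}
G_+F_0H_+,\qquad H_+G_0F_+\qquad\text{or}\qquad F_+H_0G_+.
\end{equation}
The first kind occurs only in the word ending in $F_\infty$ chosen above, the second only at a leftover block, and the third only just before a block $G_+F_+$. Since no leftover block precedes a block $G_+F_+$, these subwords are pairwise disjoint.

\emph{Step 2: turning the words into a table.} List the points along each word, using disjoint copies of the letters. Read chains $F$ and $G$ forwards and chains $H$ backwards, and represent each ray by its first point alone. At each joint, identify the two adjacent points to a point $x$, and add the row
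$$(x,*,*)\text{ for }FH,\qquad(*,*,x)\text{ for }HG,\qquad(*,x,*)\text{ for }GF.$$
For consecutive points $x,x'$ of the resulting list, add the row
$$\begin{array}{c|c|c|c|c}
\text{within }F&\text{within }G&\text{within }H&\text{across }GH&\text{across }HF\\ \hline
(x,x',\bullet)&(\bullet,x,x')&(x',\bullet,x)&(x',x,*)&(*,x',x)
\end{array}$$
where each $\bullet$ is a new point.

Read the rows containing a listed point $x$ in their order along the word. The column of $x$ decreases by $1$ modulo $3$ from each to the next. So $x$ is repeated in a column only if it lies in at least four rows. This happens exactly for the ears in (\ref{ears}), and then the repetition is in the two rows linking $x$ to its predecessor $y$ and its successor $z$. Discard the new points in those two rows and merge the rows into
$$(z,y,x),\qquad(x,z,y)\qquad\text{or}\qquad(y,x,z),$$
respectively. No row is merged twice, since the subwords (\ref{ears}) are disjoint. We now have a table.

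The rows containing $*$ seal precisely the two ends of each chain letter and the first point of each ray letter, for the corresponding map. So the sealed chains are as required. A cycle of $p$ can contain no point $\bullet$ and no edge of a letter $F$. The other edges of $p$ come from pairs $GH$ and merged rows of the first kind, and they all run backwards along the list. So $p$ has no cycles. Similarly, the relevant edges of $q$ come from pairs $HF$ and merged rows of the second kind, and run backwards. Those of $r$ come from merged rows of the third kind, and run forwards. Thus the table is a germ.

Finally, delete the row of the middle edge of each substituted chain of length $3$. These rows were not merged, and their deletion gives a germ for the original maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
\emph{Necessity.} We may assume that $h=fg$. Then (P1) holds with the numbers (\ref{kuv}). The isolated points of $f$ and of $g$ lie in the complement of $\im f\cap\dom g$, which has $k+u+v$ elements. A point isolated for both maps is isolated for $h$. This gives (P2).

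The isolated points of $f$ and of $h$ lie outside $\dom h$. So the set $Z$ of points isolated for both has at least $c(f)+c(h)-\gamma(h)$ elements. As $Z$ misses $\im f$ and $\im h$, every edge of $g$ that meets $Z$ starts in $\dom g\setminus\im f$. There are therefore at most $v$ such edges. A component of $g$ has no more points in $Z$ than edges meeting $Z$, unless it is a chain contained in $Z$, when it has one more. Those chains have total length at most $v$. Hence $|Z|\leq v+w_g(v)$, which gives (P3). The same argument for $h^{-1}=g^{-1}f^{-1}$ gives (P4).

The edges of $f$ and $g$ together partition $\Omega$ into countable connected sets. Given an infinite $\lambda<|\Omega|$, discard each set on which one of the three maps has a chain, a ray, or a cycle whose length lies outside its own $A_\lambda$. At most $\lambda$ sets are discarded. On the rest, $f,g,h$ are permutations whose sets of cycle lengths are $A_\lambda(f),A_\lambda(g),A_\lambda(h)$. Countably many of the remaining sets exhibit all these lengths, which gives (P5).

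\emph{Sufficiency for countable $\Omega$.} We use induction on $k$. By the two lemmas, we are done whenever (\ref{easy}) holds. Since $c(f)\leq k+v$ and $c(g)\leq k+u$, we always have $\ell,j\leq k$. In particular (\ref{easy}) holds if $k=0$, so let $k>0$.

If $c(h)=0$, then $\ell+j\leq k$, by (P2) when both terms are nonzero. Also $\ell\leq\gamma(f)\leq\gamma(h)$ and $\ell+j-e(h)\leq k-e(f)\leq\gamma(f)$. So (\ref{easy}) holds.

If $c(f),c(g),c(h)>0$, remove an isolated point from each map. This lowers $w_f(u)$ and $w_g(v)$ by $1$, so (P1)--(P4) hold with $k-1,u,v$. Apply the inductive hypothesis, and adjoin a common isolated point.

If $c(g)=0$, then $j=0$, and (\ref{easy}) holds unless $c(f)+c(h)>\gamma(h)+v$. In that case $c(f),c(h)>v$, and by (P3) a shortest chain of $g$ has length $m\leq v$. Remove this chain from $g$, and remove $m+1$ isolated points from each of $f$ and $h$. Then (P1) holds with $k-1,u,v-m$. The new value of $w_g(v-m)$ is the old value of $w_g(v)-1$, so both sides of (P3) drop by $2(m+1)$. Conditions (P2) and (P4) are automatic when $c(g)=0$. Apply the inductive hypothesis, and adjoin $m+1$ points that form a chain for the second factor and are isolated for the first factor, and hence for the product.

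If $c(f)=0$, then $\ell=0$, and (\ref{easy}) holds unless $c(g)+c(h)>\delta(h)+u$. In that case $c(g),c(h)>u$, and by (P4) a shortest chain of $f$ has length $m\leq u$. Remove it, together with $m+1$ isolated points from each of $g$ and $h$, and argue as before with $k-1,u-m,v$.

\emph{Sufficiency in general.} From each map remove the cycles of those lengths that occur in it uncountably often. The countable case applies to what remains. For each infinite $\lambda<|\Omega|$, adjoin $\lambda^+$ disjoint copies of permutations $x,y,xy$ witnessing (P5). If $\C_n(f)$ is countable, this adds no $n$-cycles to the first factor. Otherwise it adds $\sum_{\aleph_0\leq\lambda<\C_n(f)}\lambda^+=\C_n(f)$ of them. The same holds for $g$ and $h$, so the resulting maps are isomorphic to $f,g,h$.
\end{proof}

\section{Main result}

We can now state the classification. Recall that $M_n$ denotes the set of elements of $M$ with gap and defect $n$. The submonoids of $\I(\Omega)$ below are those with $M_0\neq\emptyset$.

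\begin{theorem}\label{main}
Let $\Omega$ be any infinite set. A normal subset $M\subseteq\I(\Omega)$ is a subsemigroup if and only if the following conditions hold.
\begin{enumerate}
\item[$(1)$] The set $T$ of types of elements of $M$ satisfies $t*t'\subseteq T$ for all $t,t'\in T$.
\item[$(2)$] Each nonempty layer of finite rank $r$ is full or local, and it is full if $M$ contains a non-idempotent of rank greater than $r$.
\item[$(3)$] Each nonempty $M_n$ is $L_n(N_n)$ or $R_n(N_n)$, where $N_n$ is $\{1\}$, $\Alt$ or some $S_\kappa$. It contains $R_n(N_m)$ whenever $m<n$ and $M_m\neq\emptyset$.
\item[$(4)$] For each mixed pair $f,g\in M$, the set $M$ contains all maps of infinite rank whose type is in $t(f)*t(g)$ and whose height is at most $\max(s(f),s(g))$.
\item[$(5)$] Let $P$ be either the set of positive elements of $M$ or the set of inverses of its negative elements. Then for all $f,g\in P$:
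\begin{enumerate}
\item[{\rm (a)}] $P$ contains every $h$ satisfying {\rm (P1)--(P5)};
\item[{\rm (b)}] $P$ contains every restriction of $f$ that has finite defect $n$ with $M_n\neq\emptyset$;
\item[{\rm (c)}] $P$ contains the $\approx_N$-class of $f$ if $M_0=N$ or $M_{\delta(f)}=R_{\delta(f)}(N)$, and the $\simeq_N$-class of $f$ if $M_{\delta(f)}=L_{\delta(f)}(N)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The layers in (3) are closed under inversion, so in dealing with (5) it is enough to consider positive elements.

Let $M$ be a subsemigroup. Lemma~\ref{types} gives (1), Proposition~\ref{layers} gives (2) and (3), Proposition~\ref{mixed} gives (4), and Theorem~\ref{product} gives (5a). A restriction $h$ of $f$ equals $f1_{\im h}$, which gives (5b). Since $f\pi=f(1_{\im f}\pi)$ for $\pi\in S$, Proposition~\ref{equivalence} gives (5c).

Conversely, assume (1)--(5), and let $h$ be a product of two elements of $M$. By (1), the layer of $M$ of type $t(h)$ is nonempty.

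Suppose that $h$ has finite rank $r$. If its layer is not full, then it is local, and each factor either lies in that layer or is idempotent. Both factors then induce elements of the group $M\cap\Sym(\dom h)$, so $h\in M$. From now on let $h$ have infinite rank. Mixed pairs are covered by (4), and two positive or two negative factors by (5a). We are left with cofinite factors, at least one of index zero. We shall use this consequence of (3): if $M_m$ and $M_n$ are nonempty, $m<n$, and $M_n\neq R_n(N_n)$, then $N_m=\{1\}$.

Let the factors lie in $M_m$ and $M_n$, in either order, with $m\leq n$. Then $h\in R_i(N)$, where $i\geq n$ and $N$ is the larger of $N_m$ and $N_n$. By (3), $h\in M$ unless $i=n$ and $M_n=L_n(N_n)\neq R_n(N_n)$. In that case either $m=n$ and the factors lie in the same group $M\cap\Sym(X)$, or the factor from $M_m$ is idempotent and $h$ equals the other factor.

Finally, let $h$ be $fz$ or $zf$, with $f$ positive and $z\in M_m$. Extend $z$ to $\pi\in N_m$. Then $h\sim f'\pi$, where $f'$ is the restriction $f1_{\dom z}$ or $1_{\im z}f$, respectively. If $m=0$, apply (5c) and Proposition~\ref{equivalence}. Otherwise put $n=\delta(f')=\delta(h)$. Then $n\geq m$, and the inequality is strict if $h=zf$. Since $m\geq1$, (1) gives $M_i\neq\emptyset$ for all $i\geq m$. Hence $f'\in M$ by (5b), and we are done if $N_m=\{1\}$. If $M_n=R_n(N_n)$, then (3) shows that $\pi$ agrees on $\im f'$ with an element of $N_n$, so $f'\approx_{N_n}h$. In the remaining case $m=n$, $h=fz$, and $z\in L_n(N_n)$ permutes $\im f'$, so $f'\simeq_{N_n}h$. Either way $h\in M$ by (5c).
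\end{proof}

Taking $f=g$ in (4) shows that each non-cofinite layer of infinite rank consists of all maps of its type whose height is below some cardinal. Among the conditions on a positive layer, (5a) prescribes classes in terms of layers of smaller index, (5b) does so in terms of layers of the same index and smaller gap, and (5c) says that the layer is a union of explicit equivalence classes.

If $M\subseteq\Inj(\Omega)$, then (2), (5b) and (P2)--(P4) impose nothing, and (P1) says that defects add. For countable $\Omega$ condition (P5) is empty too, and we recover the main theorem of~\cite{M2}. For uncountable $\Omega$ we obtain a form of the classification in~\cite{DG}.

It is natural to ask for a similar description of the conjugation-invariant semigroups of arbitrary maps $\Omega\to\Omega$. There is an obstruction, even for those generated by a single conjugacy class.

\begin{proposition}\label{wild}
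Let $\Omega$ be countable. There is a Borel assignment of a map $f_T:\Omega\to\Omega$ to each countable rooted tree $T$, such that $f_T^S$ and $f_{T'}^S$ generate the same semigroup if and only if $T\cong T'$.
\end{proposition}

\begin{proof}
Give each vertex of $T$ infinitely many new children, each the root of a complete infinite binary tree. Identify the resulting vertex set with $\Omega$. Let $f_T$ fix the root and send every other vertex to its parent. The vertices of $T$ have infinite fibres, and all other fibres have two elements. So $f_T$ and $f_{T'}$ are conjugate exactly when $T\cong T'$. In a product of two or more conjugates of $f_T$, every fibre has at least four elements. Hence the semigroup generated by $f_T^S$ determines $f_T^S$.
\end{proof}

Isomorphism of countable rooted trees is Borel complete~\cite{FS}. These semigroups therefore cannot be classified by any sequence of cardinals computed in a Borel manner from a generator.

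\end{document}
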